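\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\epsilon}
\newcommand{\Ls}{\mathsf L}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\uloc}{{\operatorname{uloc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title{Vortex sheets in mean-field superconductivity:\\ uniqueness, and its failure at large Hall ratio}
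\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The mean-field equation for Ginzburg-Landau vortices with friction $\alpha>0$ and Hall coefficient $\beta$ has solutions that turn a vortex sheet instantly into a bounded density. We show that uniqueness of such solutions depends on the ratio $|\beta|/\alpha$. If $\beta^2<8\alpha^2$, uniqueness holds for every smooth closed sheet of positive strength, and more generally for measures that are smooth along a family of closed curves and arbitrary across it. If $|\beta|/\alpha$ is large, a continuum of solutions emanates from the flat periodic sheet, without any forcing. These solutions are sustained by a cascade of Kelvin-Helmholtz waves coming from infinitely small scales.

\section{Introduction}

\subsection{General overview}

This work is about the Cauchy problem for
\begin{align}\label{eq:v}
\partial_tv=\nabla P-\alpha(\Psi+v)\curl v+\beta(\Psi+v)^\bot\curl v,\qquad\Div v=0,
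\end{align}
in two space dimensions, where $\alpha>0$, $\beta\in\R$, the field $\Psi$ is given, and the vorticity $\omega:=\curl v$ is nonnegative. We call $|\beta|/\alpha$ the \emph{Hall ratio}. Duerinckx~\cite{D} constructed global solutions for vortex-sheet data, which satisfy $\omega^t\le(\alpha t)^{-1}+C$ for short times. His uniqueness theorem requires bounded initial vorticity. The rate $1/t$ just fails to be integrable, so that Gr\"onwall's lemma does not apply near $t=0$.

We prove that uniqueness for vortex sheets is true for moderate Hall ratios and false for large ones. Both behaviors occur for the same initial datum and in the same class of solutions.

\subsection{Brief discussion of the model}

For $\beta=0$ and $\Psi=0$, equation~\eqref{eq:v} is the model of Chapman, Rubinstein, Schatzman, and E~\cite{CRS,E} for vortices of one sign, that is, the Wasserstein gradient flow of the Coulomb energy. For $\alpha=0$ it would be the Euler equation. The intermediate case is derived from the mixed-flow Ginzburg-Landau equation in~\cite{Serfaty,DS}, where $\Psi$ accounts for the applied current and for pinning forces. We take the pinning weight of~\cite{D} to be constant.

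With $\Psi=0$, the same equation governs coarse-grained planar superfluid flow with mutual friction against a normal fluid at rest. The Hall ratio then plays the part of a Reynolds number. Experiments in $^3$He-B~\cite{Finne} show a transition from laminar to turbulent vortex motion as this ratio increases, at a value that does not depend on the velocity. Theorem~\ref{th:flat} below exhibits a transition of this kind for a planar shear layer.

\subsection{Relation to previous works}

For $\beta=0$, existence with measure data and uniqueness with bounded data are due to Lin and Zhang~\cite{LZ} and to Serfaty and V\'azquez~\cite{SV}; see also~\cite{AS,BLL}. Uniqueness beyond bounded solutions is the first open problem listed in~\cite{SV}. Particular solutions with sheet data are obtained by reversing time in collapsing aggregation patches~\cite{BLL,HL}, but this does not exclude other solutions. For general $\beta$ the reference is~\cite{D}. We know of no earlier result that decides uniqueness of the instantly bounded solution issued from a vortex sheet.

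For the Euler equation, the motion of a sheet is ill-posed in Sobolev spaces~\cite{CO}, and its approximation by thin layers is justified for analytic data~\cite{EFM}. Convex integration produces many solutions from the flat sheet~\cite{Sz}, with no control on their vorticity. Non-uniqueness with $\Ld^p$ vorticity was obtained by Vishik~\cite{Vishik} with a force, and in the recent preprints~\cite{Choi,Coic,HQSZ} without a force, for specially designed data. Our setting differs in three respects. The datum has no small-scale structure, the solutions belong to the Yudovich class at all positive times, and the reference solution is linearly stable in the sense that each Fourier mode grows only by a bounded factor relative to the thickness of the layer.

The idea of letting a modulated wave drive a much longer one, along an infinite sequence of scales, comes from the work of Coiculescu and Palasek~\cite{CP} and of Cheskidov, Dai, and Palasek~\cite{CDP} on the Navier-Stokes equations. Here it is combined with a transient linear instability, which makes the cascade work at exponentially small amplitude.

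\subsection{Notion of solution}

We identify $\R^2$ with $\C$, write $z=x+iy$, and multiply time by $\alpha$. Then~\eqref{eq:v} becomes
\begin{align}\label{eq:om}
\partial_t\omega+\Div(\omega U)=0,\qquad U:=\Lambda u+F,\qquad u:=\nabla\triangle^{-1}\omega=\mathcal K*\omega,\qquad\Lambda:=1+ir,
\end{align}
where $r:=-\beta/\alpha$, $v=iu$, $F:=-i\Lambda\Psi$, and $\mathcal K(z):=1/(2\pi\bar z)$. Note that $\Div U=\omega+\Div F$. We also consider~\eqref{eq:om} on the cylinder $\T\times\R$, $\T:=\R/2\pi\mathbb Z$, with the periodized kernel $\frac1{4\pi}\cot(\bar z/2)$.

\begin{defin}
An \emph{admissible solution} with initial datum $\omega^\circ$ is a narrowly continuous curve $(\omega^t)_{t\ge0}$ of nonnegative measures with constant finite mass, starting at $\omega^\circ$, which belongs to $\Ld^2_\loc((0,\infty);\Ld^2)$ and satisfies~\eqref{eq:om} in distributions for $t>0$.
\end{defin}

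The solutions of~\cite{D,LZ,SV} are admissible. Some restriction of this kind is needed, since in the symmetrized weak formulation a flat sheet can also stay at rest.

\begin{defin}
Let $\Sp:=\R/\mathbb Z$. A measure on $\R^2$ is \emph{laminated} if it has the form $\gamma_\#(d\theta\otimes\nu)$, where $I$ is a finite union of disjoint compact intervals, $\gamma:\Sp\times I\to\R^2$ is a smooth embedding, and $\nu$ is any probability measure on $I$.
\end{defin}

Taking for $\nu$ a finite sum of Dirac masses gives all unit-mass sheets with smooth positive strength on finitely many disjoint smooth Jordan curves. Other choices give Cantor families of sheets, or integrable densities that lie in no $\Ld^p$ with $p>1$.

\subsection{Statement of the main results}

\begin{theor}[Uniqueness and stability]\label{th:unique}
Let $\beta^2<8\alpha^2$, let $\Psi\in C^\infty_b(\R^2)^2$, and let $\omega^\circ$ be laminated.
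\begin{enumerate}[(i)]
\item \emph{Uniqueness:} There is exactly one admissible solution $\omega$ with initial datum $\omega^\circ$.
\item \emph{Stability:} There are $T,C>0$ such that any admissible solution $\omega'$ of unit mass, with arbitrary initial datum, satisfies for $0<s\le t\le T$,
\[\|v'^{\,t}-v^t\|_{\Ld^2}^2\le C(t/s)^\kappa\|v'^{\,s}-v^s\|_{\Ld^2}^2,\qquad\kappa:=\big(\sqrt{1+\beta^2/\alpha^2}-2\big)^+<1.\]
For $\beta^2\le3\alpha^2$ this is a Lipschitz estimate, uniform as $s\downarrow0$.
\item \emph{Selection:} If smooth compactly supported probability densities $\omega_n^\circ$ converge narrowly to $\omega^\circ$, and if $0\le\varepsilon_n\to0$, then the corresponding solutions of~\eqref{eq:om} with right-hand side $\varepsilon_n\triangle\omega$ converge narrowly to $\omega$ at every time.
\end{enumerate}
\end{theor}

\begin{theor}[Transition for the flat sheet]\label{th:flat}
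On $\T\times\R$, let $\Psi=0$ and $\omega^\circ=dx\otimes\delta_0(dy)$.
\begin{enumerate}[(i)]
\item \emph{Moderate Hall ratio:} If $\beta^2<8\alpha^2$, the only admissible solution of~\eqref{eq:om} with datum $\omega^\circ$ is the laminar layer $\omega_0^t:=t^{-1}\mathbf 1_{|y|<t/2}$.
\item \emph{Large Hall ratio:} There is $r_0<\infty$ such that, if $|\beta|\ge r_0\alpha$, there is a continuum of admissible solutions with datum $\omega^\circ$. They satisfy $0\le\omega^t\le t^{-1}\mathbf 1_{|y|\le t}$ for $0<t\le1$.
\end{enumerate}
\end{theor}

Several questions remain open. We do not claim that the constant $8$ is optimal, and we do not estimate $r_0$. Non-uniqueness is proven for the flat periodic sheet only. For general measure data, uniqueness is still undecided even when $\beta=0$.

\subsection{Roadmap to the proof of the main results}

Section~\ref{sec:prel} collects a priori bounds and potential estimates. In particular, two solutions issued from the same sheet have velocities at squared $\Ld^2$ distance $O(t\log^2t)$.

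Uniqueness is proven in Section~\ref{sec:unique}. Near a spreading layer, the modulated energy argument of~\cite{Serfaty,D} allows the squared distance to grow like $t^{|\Lambda|}$, which is too fast even for $\beta=0$. We use a cubic null Lagrangian, related to the symmetrization of the Cauchy kernel in~\cite{MV}, to let the dissipation act on the singular part of the strain. This lowers the exponent to $(|\Lambda|-2)^+$. The argument needs one solution with a H\"older tangent field, in the spirit of~\cite{Chemin,BC}. We obtain it from approximate solutions of high order, by a comparison of Bona-Smith type~\cite{BS}.

Non-uniqueness is proven in Section~\ref{sec:non}. A wave of frequency $k$ on the laminar layer is amplified by a factor $G\approx e^{cr}$ while $kt\lesssim1$, and oscillates afterwards. We show that a suitable modulation of this wave creates any prescribed small seed at lower frequencies, and we close the resulting cascade by Brouwer's theorem. The edges of the layer cannot be expected to remain graphs, since old waves steepen. We therefore control them only through a localized second moment, as in the stability theory of vortex patches~\cite{WP}.

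\subsubsection*{Notation}
The letters $C,c$ stand for positive constants whose values change, and $\lesssim$ means $\le C\times$. We write $\langle x\rangle:=(1+x^2)^{1/2}$, $D:=-i\partial_x$, $\partial:=\frac12(\partial_x-i\partial_y)$, and $\bar\partial:=\frac12(\partial_x+i\partial_y)$, so that $2\partial u=\omega$. Time is written as a superscript. We fix an even smooth function $\phi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Periodic functions are viewed as functions on $\R$, and $\|\cdot\|_{\Ld^p_\uloc}$ is the supremum of the $\Ld^p$ norms on unit intervals.

\section{Preliminary results}\label{sec:prel}

We rely on the theory of bounded solutions~\cite[Theorems~1 and~3]{D}: a bounded, compactly supported, nonnegative datum generates a unique global bounded solution, which is smooth if the datum is. The proofs apply equally on the cylinder. We also use Loeper's inequality~\cite{Loeper} for two bounded densities with equal mass,
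\begin{align}\label{eq:loeper}
\|u_1-u_2\|_{\Ld^2}^2\le\max(\|\omega_1\|_{\Ld^\infty},\|\omega_2\|_{\Ld^\infty})\,W_2(\omega_1,\omega_2)^2 .
\end{align}

\begin{lem}[A priori bounds]\label{lem:apriori}
Let $\omega$ be an admissible solution on $\R^2$ or on $\T\times\R$.
\begin{enumerate}[(i)]
\item We have $\omega^t\le t^{-1}+\|\Div F\|_{\Ld^\infty}$ and $\|U^t\|_{\Ld^\infty}\lesssim1+t^{-1/2}$.
\item If $\omega^\circ(B(z,\rho))\lesssim\rho$ for all $z,\rho$, then $W_\infty(\omega^t,\omega^\circ)\lesssim t\log(2/t)$ for $t\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\omega$ and $\nabla U$ are locally square-integrable, the equation can be renormalized~\cite[Lemma~II.1]{DL}. For $m(t):=(t-s+\varepsilon)^{-1}+\|\Div F\|_{\Ld^\infty}$ and $t>s>0$, this gives
\[\partial_t(\omega-m)^++\Div((\omega-m)^+U)=-\mathbf 1_{\omega>m}(m'+m\Div U)\le0.\]
Since $\omega U$ is integrable, $\int(\omega-m)^+$ is nonincreasing. Letting $\varepsilon\downarrow0$ for almost every $s$, and then $s\downarrow0$, we get the bound on $\omega$. The bound on $U$ follows from $|\mathcal K(z)|\lesssim1+|z|^{-1}$.

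For $t>0$ the field $U$ is thus log-Lipschitz, and its flow transports $\omega$. Hence $W_\infty(\omega^t,\omega^\circ)\le d(t):=\int_0^t\|U\|_{\Ld^\infty}<\infty$. Under the assumption of~(ii), for $t\le1$,
\[\|U^t\|_{\Ld^\infty}\lesssim1+\int_0^\infty\min\{\rho^2/t,\ \rho+d(t),\ 1\}\,\frac{d\rho}{\rho^2}\lesssim\sqrt{d(t)/t}+\log(2/t).\]
As $d$ is nondecreasing, integration yields $d(t)\lesssim\sqrt{t\,d(t)}+t\log(2/t)$, which implies~(ii).
\end{proof}

The bounds in~(i) give tightness and equicontinuity in time for any sequence of solutions with narrowly convergent data. Along a subsequence, the fields $u$ then converge locally uniformly for $t>0$, and the limit is admissible. We refer to this as \emph{compactness}. It yields existence for all measure data, and continuous dependence whenever the limit is unique. It also applies with a vanishing viscosity, since~(i) then follows from the maximum principle.

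\begin{lem}[Tangent fields]\label{lem:tangent}
Let $\omega$ be a bounded probability density and let $W$ be a bounded H\"older field with $\Div(\omega W)=0$. Then
\begin{align}\label{eq:comm}
(W\cdot\nabla)u(z)=\int\nabla\mathcal K(z-z')\,(W(z)-W(z'))\,\omega(z')\,dz'.
\end{align}
\begin{enumerate}[(i)]
\item If $\|W\|_{C^{1/4}}\le B$ and $|W|\ge1/B$ on $\supp\omega$, then $\|2\bar\partial u+\omega W/\overline W\|_{\Ld^\infty}\le C_B(1+\|\omega\|_{\Ld^\infty}^{7/8})$.
\item We have $\|(W\cdot\nabla)u\|_{C^{1/2}}\lesssim\|\nabla u\|_{\Ld^\infty}\|W\|_{C^{1/2}}$.
\end{enumerate}
\end{lem}

\begin{proof}
To get~\eqref{eq:comm}, subtract $\mathcal K*\Div(\omega W)=0$ from $(W\cdot\nabla)u$. The integral is at most $CB\int|z-z'|^{-7/4}\omega(z')dz'\lesssim B\|\omega\|_{\Ld^\infty}^{7/8}$. Since $(W\cdot\nabla)u=\frac12\omega W+\overline W\bar\partial u$, item~(i) follows within distance $c_B$ of the support, where $|W|\ge1/(2B)$. Farther away, $|\nabla u|\le C_B$. Item~(ii) is the commutator lemma of~\cite[Appendix]{BC}, which bounds the $C^\sigma$ seminorm of the integral in~\eqref{eq:comm} by $C_\sigma|W|_{C^\sigma}(\|\omega\|_{\Ld^\infty}+\|\nabla u\|_{\Ld^\infty})$ for $0<\sigma<1$.
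\end{proof}

\begin{lem}[Energy identity]\label{lem:energy}
Let $\omega_1,\omega_2$ be bounded integrable densities on some time interval, with $\partial_t\omega_j+\Div(\omega_j(U_j+E_j))=0$ and $E_j$ bounded. Assume that $U_2$ is Lipschitz and that $w:=u_1-u_2$ is initially in $\Ld^2$. Then
\[\partial_t\int|w|^2=-2\int\omega_1|w|^2+2\Re\int\overline{\bar\partial U_2}\,w^2-2\int(\omega_1E_1-\omega_2E_2)\cdot w.\]
\end{lem}

\begin{proof}
The field $-\partial_tw$ is the orthogonal projection on gradients of $\omega_1\Lambda w+(\omega_1-\omega_2)U_2+\omega_1E_1-\omega_2E_2\in\Ld^2$. We test it with $w\in H^1\cap\Ld^\infty$, use $\Lambda w\cdot w=|w|^2$ and $(\omega_1-\omega_2)w=\partial(w^2)$, and integrate by parts.
\end{proof}

The last lemma is needed only in Section~\ref{sec:non}. Let $f=f(x,dy)\,dx$ be a signed measure supported in $\{|y|\le1\}$, periodic in $x$, with zero mass on a period. Its \emph{moments} $V=(V_1,V_2)$ are defined by
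\begin{align}\label{eq:moments}
V_1=\int y\,f\,dy,\qquad2\partial_xV_2=\int f\,dy,\qquad V_2\text{ has mean zero}.
\end{align}
Its field $w=\nabla\triangle^{-1}f$ is given in Fourier variables by
\begin{align}\label{eq:symbol}
\hat w(k,y)=\frac i2\int\big(\sgn(y-y')-\sgn k\big)e^{-|k||y-y'|}\hat f(k,dy').
\end{align}
We set $[w]:=\sup_{x_0}\|w\|_{\Ld^2([x_0,x_0+1]\times[-2,2])}$.

\begin{lem}[Field of a perturbed strip]\label{lem:field}
Let $n:=\int|f|\,dy$ and $\varrho:=\int\big||y|-\frac12\big|\,|f|\,dy$. For all $R\ge1$, with constants independent of the period,
\[[w]\lesssim R^{-1/2}\|n\|_{\Ld^2_\uloc}+R^C\Big(\|\phi(D/R)V\|_{\Ld^\infty}+\|n\|_{\Ld^1_\uloc}^{1/2}\|\varrho\|_{\Ld^1_\uloc}^{1/2}\Big).\]
\end{lem}

\begin{proof}
The dyadic piece $|k|\simeq\lambda$ of~\eqref{eq:symbol} has a kernel bounded by $C\lambda\langle\lambda x\rangle^{-2}e^{-c\lambda|y-y'|}$. By Minkowski's inequality it contributes at most $C\lambda^{-1/2}\|n\|_{\Ld^2_\uloc}$. Summing over $\lambda\gtrsim R$ gives the first term.

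For $\phi(D/R)w$, write $f=f^\flat+f^\sharp$, where $f^\flat:=(V_1+\partial_xV_2)\delta_{1/2}-(V_1-\partial_xV_2)\delta_{-1/2}$ has the same moments as $f$. Separate from the symbol the term $-\frac i2\sgn k$, which acts only on $2\partial_xV_2$. What remains is continuous at $k=0$ and smooth on each side. After truncation by $\phi(k/R)$, its kernel $\mathsf k(x,y)$ therefore has supremum and total variation in $|y|\le3$ bounded by $CR^C\langle x\rangle^{-2}$. Thus $f^\flat$ contributes at most $CR^C\|\phi(D/R)V\|_{\Ld^\infty}$.

The contribution of $f^\sharp$ is the integral of $f$ against
\[\mathsf k(x-x',y-y')-(\tfrac12+y')\,\mathsf k(x-x',y-\tfrac12)-(\tfrac12-y')\,\mathsf k(x-x',y+\tfrac12).\]
This kernel is $O(R^C\langle x-x'\rangle^{-2})$ in $\Ld^\infty_y$, and gains a factor $||y'|-\frac12|$ in $\Ld^1_y$. For each $x$, the resulting field is thus bounded by $CR^C\|n\|_{\Ld^1_\uloc}$ in $\Ld^\infty_y$ and by $CR^C\|\varrho\|_{\Ld^1_\uloc}$ in $\Ld^1_y$. Interpolation concludes the proof.
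\end{proof}

\section{Uniqueness}\label{sec:unique}

We call an admissible solution on $\R^2$ \emph{laminar} on $(0,T]$ if, for some $B$ and every $t\in(0,T]$, there is a field $W^t$ with
\[\Div(\omega^tW^t)=0,\qquad\|W^t\|_{C^{1/4}}\le B,\qquad|W^t|\ge1/B\quad\text{on }\supp\omega^t.\]

\subsection{A weak-strong principle}

\begin{prop}[Stability of laminar solutions]\label{prop:ws}
Let $\omega_1,\omega_2$ be admissible solutions of unit mass, with $\omega_2$ laminar on $(0,T]$, $T\le1$. Then $w:=u_1-u_2$ satisfies
\[\|w^t\|_{\Ld^2}^2\lesssim(t/s)^{(|\Lambda|-2)^+}\|w^s\|_{\Ld^2}^2,\qquad0<s\le t\le T.\]
The same holds on the cylinder with $F=0$ and $\omega_2=\omega_0$, for $\omega_1$ of mass $2\pi$.
\end{prop}

\begin{proof}
Extend $\overline W/W$ from $\supp\omega_2^t$ to a $C^{1/4}$ function with values in the closed unit disk, and let $\tau$ be its mollification at scale $\sqrt t$. Then $|\tau|\le1$, $|\nabla\tau|\lesssim t^{-3/8}$, and $|\tau-\overline W/W|\lesssim t^{1/8}$ on the support. By Lemmas~\ref{lem:apriori}(i) and~\ref{lem:tangent}(i),
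\[2\,\overline{\bar\partial U_2}=-\overline\Lambda\,\omega_2\tau+O(t^{-7/8}).\]
The main point is that $\omega_2$ can be exchanged for $\omega_1$ in the resulting term of the energy identity. Indeed, $(\omega_1-\omega_2)w^2=\frac23\partial(w^3)$, so that
\[\int\omega_2\tau w^2=\int\omega_1\tau w^2+\frac23\int w^3\,\partial\tau.\]
As $|w|\lesssim t^{-1/2}$, the last integral is $O(t^{-7/8})\int|w|^2$. Lemma~\ref{lem:energy} now gives
\[\partial_t\int|w|^2\le(|\Lambda|-2)\int\omega_1|w|^2+Ct^{-7/8}\int|w|^2,\]
and the claim follows from $\omega_1\le t^{-1}+C$. On the cylinder we have $2\bar\partial u_0=-\omega_0$ exactly, and we take $\tau=1$.
\end{proof}

\subsection{Existence of a laminar solution}

\begin{prop}[Laminar solutions]\label{prop:laminar}
For every $r\in\R$ and every laminated $\omega^\circ$, there is an admissible solution with datum $\omega^\circ$ that is laminar on some interval $(0,T]$.
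\end{prop}

\begin{proof}
We may enlarge $I$ slightly. It then suffices to treat smooth densities $\nu$ supported in the interior of $I$, provided that $T$ and $B$ do not depend on $\nu$. The general case follows by compactness and by the Arzel\`a-Ascoli theorem for $W^t$. All constants below are independent of $\nu$.

On each component of $I$, we orient the leaves $\gamma_b:=\gamma(\cdot,b)$ counterclockwise and let $b$ increase outwards. Set
\[\sigma(b):=\nu((-\infty,b]),\qquad d_t(b,b'):=|b-b'|+t|\sigma(b)-\sigma(b')|,\qquad \mathsf j:=-i\Lambda/\overline{\partial_\theta\gamma}.\]
A smooth family $X^t:\Sp\times I\to\C$ is called \emph{adapted} if $X^t=\gamma+t\sigma\mathsf j+Z^t$, where for all $k$ and all small $t$,
\begin{align}\label{eq:adapted}
\|Z_b^t\|_{C^k(\Sp)}\le C_kt,\qquad\|Z^t_b-Z^t_{b'}\|_{C^k(\Sp)}\le C_k\,t\,d_t(b,b').
\end{align}
We write $\omega[X]:=X_\#(d\theta\otimes\nu)$, and $u[X],U[X]$ for the associated fields.

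\step1 Geometry of adapted families.

We claim that for small $t$,
\begin{align}\label{eq:bilip}
|X^t(\theta,b)-X^t(\theta',b')|\ge c_0\big(|\theta-\theta'|+d_t(b,b')\big),
\end{align}
where $c_0$ depends only on $\gamma$ and $\Lambda$. If $|\theta-\theta'|+|b-b'|\ge\varepsilon$, this holds for small $t$ because $\gamma$ is an embedding. Otherwise the difference equals
\[(\theta-\theta')\partial_\theta\gamma+(b-b')\partial_b\gamma+t(\sigma(b)-\sigma(b'))\mathsf j+O\big((\varepsilon+t)(|\theta-\theta'|+d_t)\big).\]
The vectors $\partial_b\gamma$ and $\mathsf j$ both have a positive outward normal component, because $\Re\Lambda=1$, and their coefficients have the same sign. The normal component therefore controls $d_t$, and the tangential one then controls $|\theta-\theta'|$. This proves~\eqref{eq:bilip}.

Consequently, $X^t$ is an embedding, $\omega[X^t]$ is smooth, and $\omega[X^t]\le C_0/t$ for some $C_0\ge2$ depending only on $c_0$. Moreover, $|\partial_\theta X|\ge c_0$ and $\partial_\theta X$ is a Lipschitz function of $X$. Since the leaves stay disjoint, they remain nested as they are at $t=0$.

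\step2 For each $M$ there is an adapted $\tilde X$ with $|\partial_t\tilde X-U[\tilde X](\tilde X)|\le C_Mt^M$.

For a leaf $X_b$ and $z$ off this leaf, we have
\begin{align}\label{eq:cauchy}
\Big|\int_\Sp\frac{g(\theta)\,d\theta}{(z-X_b(\theta))^j}\Big|\le C_j\|g\|_{C^j},\qquad j\ge1.
\end{align}
For $j=1$, subtract from $g$ the multiple of $\partial_\theta X_b$ that agrees with it at a point nearest to $z$, and use~\eqref{eq:bilip}. For $j>1$, integrate by parts. Hence $\mathcal C_b(z):=\frac1{2\pi}\int(z-X_b(\theta))^{-1}d\theta$ has bounded derivatives of all orders up to the leaf, from either side. By Plemelj's formula, its exterior trace exceeds its interior trace by $i/\partial_\theta X_b$. Also, $\overline{u[X]}=\int\mathcal C_b\,\nu(db)$.

Let $b'<b$ lie in the same component of $I$. If $b''\notin[b',b]$, the leaves $X_b$ and $X_{b'}$ lie on the same side of $X_{b''}$. If $b'<b''<b$, we compare each of them with $X_{b''}$ itself. In every $C^k(\Sp)$ this gives
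\[\mathcal C_{b''}(X_b)-\mathcal C_{b''}(X_{b'})=\mathbf 1_{b'<b''<b}\,\frac i{\partial_\theta X_{b''}}+O(d_t(b,b')).\]
Integrating in $b''$, and using $\partial_\theta X_{b''}=\partial_\theta\gamma_b+O(t+|b-b'|)$ for $b'<b''<b$, we find
\[U[X](X_b)-U[X](X_{b'})=\sigma(b)\mathsf j_b-\sigma(b')\mathsf j_{b'}+O(d_t(b,b')).\]
For $b,b'$ in different components this is trivial, as $d_t\gtrsim1$. It follows that $(\mathcal PX)^t:=\gamma+\int_0^tU[X](X)$ is adapted whenever $X$ is.

Convex combinations of adapted families are adapted. Differentiating along a segment and using~\eqref{eq:cauchy}, we obtain for two adapted families
\[\sup_b\|U[X](X_b)-U[X'](X'_b)\|_{C^k}\le C_k\sup_b\|X_b-X'_b\|_{C^{k+2}}.\]
Start from $X_{(1)}:=\gamma+t\sigma\mathsf j$ and let $X_{(n+1)}:=\mathcal PX_{(n)}$. By induction, $X_{(n+1)}-X_{(n)}=O(t^n)$ in every $C^k(\Sp)$. The family $\tilde X:=X_{(M+1)}$ has the required property.

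\step3 Comparison of exact solutions started at different times.

For $s\ge0$, let $X_s^t:=\tilde X^t$ for $t\le s$. For $t\ge s$, let $X_s^t$ follow the flow of the smooth solution of~\eqref{eq:om} that equals $\omega[\tilde X^s]$ at time $s$. Thus $X_0$ describes the solution with datum $\omega^\circ$. Set $P_s:=\partial_\theta X_s$. We make the bootstrap assumption that, for all $s,t\le T$ and $a,a'\in\Sp\times I$,
\begin{align}\label{eq:boot}
|P_s^t|\ge c_0/2,\qquad|P_s^t(a)-P_s^t(a')|\le B\,|X_s^t(a)-X_s^t(a')|^{1/4}.
\end{align}
We will choose $M$ first, then $B$, and finally $T\le1$ small.

The field $W_s:=P_s\circ X_s^{-1}$ satisfies $\Div(\omega[X_s]W_s)=0$. It is bounded because $\int P_s\,d\theta=0$, and it can be extended to the plane in $C^{1/4}$. The bound $\omega[X_s^t]\le C_0/t$ propagates along characteristics for small $t$. Lemma~\ref{lem:tangent}(i) then gives, for $T$ small,
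\[\|\nabla U[X_s^t]\|_{\Ld^\infty}\le L/t,\qquad L:=|\Lambda|C_0+1.\]
The constant $L$ depends neither on $M$ nor on $B$. This has two consequences.

First, let $s>0$, extend $W_s^s$ to a bounded Lipschitz field, and transport it by $(\partial_t+U\cdot\nabla)W=(W\cdot\nabla)U$. Lemma~\ref{lem:tangent}(ii) and Gr\"onwall's lemma give an exponent $K\ge1$, depending only on $L$, such that
\begin{align}\label{eq:rough}
|P_s^t(a)-P_s^t(a')|\le Cs^{-K}|X_s^t(a)-X_s^t(a')|^{1/2},\qquad s\le t\le T.
\end{align}

Second, let $s\le s'$ and $w:=u[X_s]-u[X_{s'}]$. By Lemma~\ref{lem:energy},
\[\partial_t\|w\|_{\Ld^2}\le Lt^{-1}\|w\|_{\Ld^2}+Ct^{M-1}\mathbf 1_{t\le s'},\qquad w^0=0.\]
For smooth $\nu$ the Lipschitz norm of the velocity is also bounded near $t=0$, so Duhamel's formula applies from $t=0$. It gives $\|w^t\|_{\Ld^2}\lesssim t^L\min(t,s')^{M-L}$, hence
\[\|w^t\|_{\Ld^\infty}\lesssim(t^{-1}\|w^t\|_{\Ld^2})^{1/2}\lesssim\min(t,s')^{(M-L)/2}.\]
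The same argument for the trajectories yields $|X_s-X_{s'}|\lesssim(s')^{(M-3L)/2}$. By~\eqref{eq:boot} the leaves are bounded in $C^{5/4}(\Sp)$, so that $\|P_s-P_{s'}\|_{\Ld^\infty}\le C_B\|X_s-X_{s'}\|_{\Ld^\infty}^{1/5}$. We fix $M>3L+80K$. For $T$ small we obtain
\begin{align}\label{eq:close}
|X_s^t-X_{s'}^t|+|P_s^t-P_{s'}^t|\le(s')^{8K},\qquad0\le s\le s'\le t\le T.
\end{align}

\step4 Conclusion.

For $t\le s$, \eqref{eq:boot} holds with room to spare by Step~1 if $B$ is large. Let $s\le t$. Taking $s'=t$ in~\eqref{eq:close} gives $|P_s^t|\ge\frac34c_0$. Set $\ell:=|X_s^t(a)-X_s^t(a')|\lesssim1$.

If $\ell\ge t^{8K}$, we use~\eqref{eq:close} with $s'=t$ and the Lipschitz bound of Step~1. This gives $|P_s^t(a)-P_s^t(a')|\le C\ell$ with $C$ independent of $B$, which is at most $\frac12B\ell^{1/4}$ for $B$ large.

If $\ell<t^{8K}$, we take $s':=\max(s,\ell^{1/(8K)})$. Then $(X_{s'},P_{s'})$ differs from $(X_s,P_s)$ by at most $\ell$, and~\eqref{eq:rough} gives
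\[|P_s^t(a)-P_s^t(a')|\le2\ell+C\ell^{-1/8}(3\ell)^{1/2}\le CT^K\ell^{1/4}\le\tfrac12B\ell^{1/4}.\]
Both inequalities in~\eqref{eq:boot} are thus strictly improved. For smooth $\nu$, the embeddings $X_s^t$ depend continuously on $(s,t)$ in $C^2$. Hence~\eqref{eq:boot} holds up to a time $T$ independent of $\nu$, and the case $s=0$ is the desired statement.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:unique} and~\ref{th:flat}(i)]
Let $\omega_2$ be the solution of Proposition~\ref{prop:laminar}, or the laminar layer on the cylinder. Let $\omega_1$ be any admissible solution with the same datum. Lemma~\ref{lem:apriori} and~\eqref{eq:loeper} give $\|w^s\|_{\Ld^2}^2\lesssim s\log^2(2/s)$. The condition $\beta^2<8\alpha^2$ means $|\Lambda|<3$, that is, $\kappa<1$. Letting $s\downarrow0$ in Proposition~\ref{prop:ws}, we get $\omega_1=\omega_2$ on $(0,T]$. Uniqueness of bounded solutions extends this to all times. Theorem~\ref{th:unique}(ii) is Proposition~\ref{prop:ws}, and Theorem~\ref{th:unique}(iii) follows from compactness and uniqueness.
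\end{proof}

\section{Non-uniqueness}\label{sec:non}

We now work on the cylinder with $F=0$. By reflection we may assume $r>0$. The laminar layer $\omega_0$ has the field $u_0=i\max(-\frac12,\min(y/t,\frac12))$. Given a solution $\omega$ of mass $2\pi$ with compact support, we set $f:=\omega-\omega_0$ and $w:=u-u_0$, and we let $V$ be the moments~\eqref{eq:moments} of $f$.

At a fixed time we often use \emph{scaled variables}. This means replacing $(z,\omega,u,V)$ by $(z/t,t\omega,u,V/t)$, which amounts to setting $t=1$. The norm $[\,\cdot\,]$ is always taken in scaled variables. We write
\[\xi:=t|k|,\qquad R:=r^4,\qquad P_R:=\phi(tD/R).\]

\subsection{Equation for the moments}

First consider a layer of density $1/t$ between two graphs $y_\pm=\pm\frac t2+h_\pm(x)$. Its edges move by $\partial_ty_\pm=\Im U-(\Re U)\,\partial_xy_\pm$. In scaled variables, on the upper edge,
\begin{align}\label{eq:contour}
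\bar u=-\frac i2+\frac i{2\pi}\,\mathrm{p.v.}\!\int_\R\Big[\log\Big(1+i\frac{h_+(x)-h_+(x')}{x-x'}\Big)-\log\Big(1+i\frac{h_+(x)-h_-(x')}{x-x'+i}\Big)\Big]dx',
\end{align}
and a symmetric formula holds on the lower edge. Linearizing, we find for $k>0$,
\begin{align}\label{eq:edges}
2t\,\partial_t\hat h_\pm=(1\mp ir)(\hat h_\pm-e^{-\xi}\hat h_\mp)\pm ir\xi\,\hat h_\pm.
\end{align}
To first order, edges and moments are related by
\begin{align}\label{eq:hV}
h_\pm=V_1\pm t\,\partial_xV_2.
\end{align}
From now on we use~\eqref{eq:hV} as the definition of $h_\pm$ in terms of $V$, and we set $|V|_t:=t^{-1}\|(V,h_+,h_-)\|_{\Ld^\infty}$. Equation~\eqref{eq:edges} becomes $\partial_tV=\mathcal LV$, where $\mathcal L$ has the symbol $|k|\mathsf A(\xi)$,
\[\mathsf A:=\frac12\begin{pmatrix}\mu_0&r\mu_1\\r\mu_2&-\mu_0\end{pmatrix},\qquad\mu_0:=\frac{1-e^{-\xi}}\xi,\quad\mu_1:=1+e^{-\xi}-\xi,\quad\mu_2:=\frac{\xi-1+e^{-\xi}}{\xi^2}.\]
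The terms in $r$ are those of Rayleigh's classical analysis of a shear layer~\cite{Rayleigh}. The $\mu_j$ are smooth on $[0,\infty)$, with values $1,2,\frac12$ at $\xi=0$. We have $\mu_2>0$, while $\mu_1$ changes sign exactly once, at some $\xi_c\in(1,2)$.

For a general solution, integrating~\eqref{eq:om} against $1$ and $y$ gives
\begin{align}\label{eq:mom}
\partial_tV=\Big(\Im\Lambda J_0-\partial_x\Re\Lambda J_1,\ -\tfrac12\Re\Lambda J_0\Big),\qquad J_j:=\int y^j(fu_0+\omega_0w+fw)\,dy.
\end{align}
Here $J_0$ has mean zero because $\mathcal K$ is odd. Assume that $\omega$ is supported in $\{|y|\le t\}$, and pass to scaled variables. By~\eqref{eq:symbol} and $fw=\partial(w^2)$,
\[J_j=\int\Upsilon_j(D,y)f\,dy+J_j^q(w),\qquad J^q_j(w):=\frac12\int\Big(y^j\phi(y)\,\partial_x+i\,(y^j\phi(y))'\Big)w^2\,dy,\]
where
\[\Upsilon_j(k,y):=y^ju_0(y)+\frac i2\int_{-1/2}^{1/2}(y')^j\big(\sgn(y'-y)-\sgn k\big)e^{-|k||y'-y|}dy'.\]
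For $j=0,1$ we compute $\partial_y\Upsilon_j=ju_0-k(\Upsilon_j-y^ju_0)$, so that $\Upsilon_j$ is $C^{1,1}$ in $y$. Let $\Upsilon_j^\sharp$ be $\Upsilon_j$ minus its affine interpolation at $y=\pm\frac12$. This symbol is continuous at $k=0$ and smooth on each side. For $|y|\le\frac12$, in $C^1_y$,
\begin{align}\label{eq:ups}
\Upsilon_0^\sharp=\tfrac{ik}2(y^2-\tfrac14)+O(k^2),\qquad\Upsilon_1^\sharp=\tfrac i2(y^2-\tfrac14)+O(|k|).
\end{align}
The affine part of $\Upsilon_j$ sees only $V$. It acts on $f$ as $\Upsilon_j$ acts on the edge measure $h_+\delta_{1/2}-h_-\delta_{-1/2}$, and therefore reproduces the linearized edge motion. We conclude that
\begin{align}\label{eq:VN}
\partial_tV=\mathcal LV+N,
\end{align}
where $N$ is the right-hand side of~\eqref{eq:mom} with $J_j$ replaced by $\int\Upsilon^\sharp_j(D,y)f\,dy+J_j^q(w)$.

The quadratic model $N_2(V)$ for $N$ is defined by using instead
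\[\tfrac12\partial_y\Upsilon_j^\sharp(D,\tfrac12)\,h_+^2-\tfrac12\partial_y\Upsilon_j^\sharp(D,-\tfrac12)\,h_-^2+J_j^q(w_V),\]
where $w_V$ is the field of the edge measure. In the original variables it has the form
\begin{align}\label{eq:N2}
N_2(V)=t^{-2}\sum_\pm\mathsf n_\pm(tD)\,h_\pm^2+N^q(V),\qquad\mathsf n_\pm(\xi)=\tfrac{i\xi}2\big(r,-\tfrac14\big)+O(r\xi^2)\quad\text{on }[0,4].
\end{align}
Here $N^q$ comes from $J^q$, the symbols $\mathsf n_\pm$ are smooth on $[0,4]$, and their expansion follows from~\eqref{eq:ups}. Lemma~\ref{lem:field} gives $[w_V]\lesssim|V|_t$. Hence the symmetric bilinear form associated with $N_2$ satisfies
\begin{align}\label{eq:bilin}
\|P_{2R}N_2(V,V')\|_{\Ld^\infty}\lesssim r^C|V|_t|V'|_t.
\end{align}

\subsection{Transient amplification}

Let $\eta>0$ be small, and set
\[\Gamma(\xi):=\frac12\int_{\min(\xi,\xi_c-\eta)}^{\xi_c-\eta}\sqrt{\mu_1\mu_2},\qquad G:=e^{r\Gamma(0)},\qquad\delta:=\lceil e^{r\sqrt\eta}\rceil^{-1},\qquad\e:=\delta^{-5}G^{-1}.\]
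The constants $C,c$ do not depend on $\eta$ or $r$. We denote by $\Ls$ any factor of the form $C_\eta e^{C\eta r}$, which absorbs all powers of $r$. We fix $\eta$ small enough and then take $r$ large, so that, for the finitely many constants that occur,
\begin{align}\label{eq:hier}
\Ls\le\delta^{-1/2},\qquad\delta^{-C}\le G^{c}.
\end{align}
The notation $o(1)$ refers to $r\uparrow\infty$.

\begin{lem}[Linearized flow]\label{lem:ode}
The system $Y'=\mathsf A(\xi)Y$ has a real basis of solutions $Y,Z$, with dual basis $Y^*,Z^*$, such that:
\begin{enumerate}[(i)]
\item On $[0,2R]$, $|Y|+|Z^*|\le\Ls e^{-r\Gamma}$ and $|Z|+|Y^*|\le\Ls e^{r\Gamma}$.
\item On $[0,4]$, $|Y^*|\le C_\eta Ge^{-cr\xi}$. For fixed $\tau\ge0$, $G^{-1}Y^*(2\tau/r)\to e^{-\tau}(1,2)$ as $r\uparrow\infty$.
\item For $\xi\ge1$, $\zeta:=Y_1+i\xi Y_2=\xi^{(1-ir)/2}e^{ir\xi/2}(\zeta_\infty+g(\xi))$ with $|g|+|g'|\le\Ls e^{-\xi}$. Both $|\zeta_\infty|$ and $|Y(2)|$ lie in $[\Ls^{-1},\Ls]$.
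\end{enumerate}
\end{lem}

\begin{proof}
On $[0,\xi_c-\eta]$, the coordinates $p_\pm:=Y_1\pm\sqrt{\mu_1/\mu_2}\,Y_2$ of any solution satisfy
\[p_\pm'=\pm\tfrac r2\sqrt{\mu_1\mu_2}\,p_\pm+O_\eta(|p_+|+|p_-|).\]
The cone $|p_-|\le C_\eta r^{-1}|p_+|$ is therefore forward invariant, and the cone $|p_+|\le C_\eta r^{-1}|p_-|$ is backward invariant. Define $Y$ by $(p_+,p_-)=(G^{-1},0)$ at $\xi=0$, and $Z$ by $(p_+,p_-)=(0,1)$ at $\xi=\xi_c-\eta$. On this interval we get
\[p_+(Y)=e^{-r\Gamma+O_\eta(\xi)},\qquad p_-(Z)=e^{r\Gamma+O_\eta(1)},\qquad Y^*=\frac{p_++O_\eta(r^{-1})}{p_+(Y)}.\]
As $\mathsf A$ is traceless, $\det(Y,Z)$ is constant, and it is of order one.

On $[\xi_c-\eta,\xi_c+\eta]$ the propagator and its inverse are bounded by $\Ls$. Beyond $\xi_c+\eta$, the positive form $H:=Y_1^2-(\mu_1/\mu_2)Y_2^2$ satisfies $H'=(\xi^{-1}+O_\eta(e^{-\xi}))H$ along every real solution, because the terms in $r$ cancel. With~\eqref{eq:hier}, this proves~(i) and~(ii). It also shows that $\Ls^{-1}\le\xi^{-1/2}|\zeta|\le\Ls$ for $\xi\ge2$. Finally, \eqref{eq:edges} reads $2\xi\zeta'=(1-ir+ir\xi)\zeta-(1-ir)e^{-\xi}\bar\zeta$, and variation of constants gives~(iii).
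\end{proof}

Let $(\Delta_j)_{j\ge0}$ be the Littlewood-Paley blocks on mean-zero functions on $\T$, and set $\|A\|_*:=\sup_j2^j\|\Delta_jA\|_{\Ld^\infty}$. Recall that a multiplier $m$ acts on one block with $\Ld^\infty$ operator norm at most $C\sup_{|k|\simeq2^j}(|m|+|km'|)$. Set
\[\chi(\xi):=1-\phi(\xi/\delta^2),\qquad\psi(\xi):=\phi(\xi/2).\]
With a real mean-zero function $A$ we associate the truncated linear wave
\[\tilde V^t[A]:=\big(\chi\,\phi(\delta^{14}\,\cdot)\,Y\big)(t|D|)\,A.\]
In the corresponding edges $\tilde h_\pm$, the phase in Lemma~\ref{lem:ode}(iii) is just a translation. The block with $\xi=2^jt\ge\delta^2/2$ therefore contributes at most $\Ls\,\xi^{-1}\langle\xi\rangle^{1/2}e^{-r\Gamma(2\xi)}\|A\|_*$ to $|\tilde V|_t$, and lower blocks vanish. Summing and using~\eqref{eq:hier}, we get
\begin{align}\label{eq:wave}
|\tilde V|_t\le\Ls\|A\|_*,\qquad|t(\partial_t-\mathcal L)\tilde V|_t\le\Ls\delta^7\|A\|_*,\qquad|(t\partial_x)^l\tilde V|_t\le\delta^{-C}\|A\|_*\quad(l\le3).
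\end{align}
In the second estimate, only the blocks $\xi\simeq\delta^2$ and $\xi\simeq\delta^{-14}$ contribute.

Let $s\in(0,1)$ be an initial time. No constant below depends on it. For a source $N$ on $[s,4]\times\T$, set $\|N\|:=\sup_t\|P_{2R}N^t\|_{\Ld^\infty}$ and
\[\mathcal MN:=\int_s^4(\psi Y^*)(t|D|)N^t\,dt,\qquad(\mathcal GN)^t:=\int_s^tS(t,t')N^{t'}dt'-(\chi Y)(t|D|)\,\mathcal MN.\]
Here $S$ is the propagator of $\mathcal L$, and the mean of $\mathcal MN$ is set to zero. Thus $\mathcal MN$ is the amplitude of the growing wave excited by $N$, and $\mathcal GN$ is the rest of the response.

\begin{lem}[Response to a source]\label{lem:green}
We have $\|\mathcal MN\|_*\le\Ls G\|N\|$ and $\|P_R(\mathcal GN)^t\|_{\Ld^\infty}\le t\,\delta^{-C}\|N\|$.
\end{lem}

\begin{proof}
Only times $t\lesssim2^{-j}$ contribute to $\Delta_j\mathcal MN$, which gives the first bound. With $\xi'=t'|k|$, the symbol of the kernel of $\mathcal G$ is
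\[\mathbf 1_{t'<t}\,Z(\xi)Z^*(\xi')+\big(\mathbf 1_{t'<t}-\chi(\xi)\psi(\xi')\big)Y(\xi)Y^*(\xi').\]
For $\xi\le2R$ it vanishes unless $\xi'\le2R$ and $t'\le4t/\delta^2$. As $\Gamma$ is nonincreasing, Lemma~\ref{lem:ode}(i) bounds the first term by $\Ls$, and also the second when $t'>t$. When $t'<t$, the second term vanishes unless $\xi\le2\delta^2$ or $\xi'\ge2$, and it is again bounded by $\Ls$. After multiplication by $\phi(\xi/R)$, the symbol is thus a function of $tk$ supported in $[-2R,2R]$, with Lipschitz norm at most $\delta^{-C}$. Its $\Ld^\infty$ operator norm is at most $\delta^{-C}$, and it remains to integrate in $t'$.
\end{proof}

\subsection{The cascade}

Let $k_n:=\delta^{-n}$. Fix a number of levels $J\ge2$, and choose $s:=2\delta^2/k_{J-1}$. Define
\[A_0:=\e\sum_{n=1}^Jk_n^{-1}\cos(k_nx),\qquad\Pi:=\phi(D/k_{J-1}),\qquad\mathcal Q(A,A'):=\mathcal MN_2(\tilde V[A],\tilde V[A']).\]
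The next lemma says that a weak modulation of $A_0$ excites any prescribed growing wave of size $\e$.

\begin{lem}[Control by modulation]\label{lem:control}
There is a linear map $\mathcal R$ with the following property. Let $C_*$ be a fixed constant, and let $\Theta$ be a real mean-zero trigonometric polynomial with $\|\Theta\|_*\le C_*\e$. Then $A:=A_0+\mathcal R\Theta$ has degree at most $2k_J$, satisfies $\hat A(k_1)=\hat A_0(k_1)$, and
\[\|\mathcal R\Theta\|_*\le\Ls\delta^3\e,\qquad\|\mathcal Q(A,A)-\Pi\Theta\|_*\le\Ls\delta\e.\]
\end{lem}

\begin{proof}
We first compute the effect of one modulation, and then invert it.

\step1 Beats of a modulated wave.

Let $k=k_n$, and let $b$ be real with spectrum in $\{\delta^2k\le|q|\le2\delta k\}$. The function $2\mathcal Q(\frac\e k\cos kx,\frac bk\cos kx)$ has one part with frequencies near $\pm2k$, and one part with the frequencies of $b$. By translation invariance, the latter equals $\frac\e k\,m_n(D/k)b$ for some multiplier with $m_n(-p)=\overline{m_n(p)}$. We claim that for $\delta^2\le p\le2\delta$,
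\begin{align}\label{eq:m}
|m_n(p)-m_*|+|p\,m_n'(p)|\le\Ls Gp,\qquad m_*=i|\zeta_\infty|^2G\,(1+o(1)),
\end{align}
where $m_*$ depends neither on $p$ nor on $n$.

Take $b=e^{iqx}$ with $q=pk$, and write $\xi=kt$. Only the range $p\xi\le4$ matters, and there the cut-off $\phi(\delta^{14}\cdot)$ equals $1$. With $\zeta_\chi:=\chi\zeta$, the coefficient of $e^{iqx}$ in the cross term of $h_+^2$ is
\[\frac\e{2k^2}\Big(\zeta_\chi((1+p)\xi)\,\overline{\zeta_\chi(\xi)}+\zeta_\chi(\xi)\,\overline{\zeta_\chi((1-p)\xi)}\Big).\]
For $h_-^2$ it is the complex conjugate. If $\zeta_\chi$ is replaced by $\zeta_\infty\xi^{(1-ir)/2}e^{ir\xi/2}$, this coefficient becomes $\frac\e k|\zeta_\infty|^2\,t\,e^{irqt/2}(1+O(rp))$, where the last factor is smooth in $p$ and independent of $t$. We insert this in the first term of~\eqref{eq:N2} and integrate over $t>0$. Up to an error $\Ls Gp$, the multiplier obtained is
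\[m_*:=|\zeta_\infty|^2\int_0^4(\psi Y^*)(\lambda)\Big(\mathsf n_+(\lambda)e^{ir\lambda/2}+\mathsf n_-(\lambda)e^{-ir\lambda/2}\Big)\frac{d\lambda}\lambda.\]
Substitute $\lambda=2\tau/r$. By~\eqref{eq:N2}, Lemma~\ref{lem:ode}(ii), and dominated convergence,
\[\frac{m_*}{|\zeta_\infty|^2G}\longrightarrow2i\int_0^\infty e^{-\tau}\cos\tau\,d\tau=i.\]

Three contributions have been left out.
\begin{itemize}
\item The integral should start at $t=s$. Since $qs\le p$, this changes it by at most $\Ls Gp$.
\item The replacement of $\zeta_\chi$ changes the bracket by at most $\Ls\xi$ for $\xi\le\delta^2/2$, and by at most $\Ls e^{-\xi/4}$ for all $\xi$. As $|\mathsf n_\pm(p\xi)|\lesssim rp\xi$, this error is integrated against $\Ls Gp\,d\xi/\xi$. It contributes at most $\Ls Gp$, because $\log(1/\delta)\le r$.
\item For $N^q$, note from~\eqref{eq:symbol} that the field of a positive frequency lies below its source, and that of a negative frequency lies above it. In scaled variables, the product of two such fields is therefore supported between the edges, and it carries a factor $O(e^{-\xi/2})$. There $\phi(y)=1$, so each term of $N^q$ contains a derivative $\partial_x$, which gives a factor $p\xi$. The contribution is again at most $\Ls Gp$.
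\end{itemize}
By Lemma~\ref{lem:ode}, applying $p\partial_p$ to any of these terms preserves its bound. This proves~\eqref{eq:m}.

\step2 Definition of $\mathcal R$.

Set $\Pi_n:=\phi(D/k_{n-1})-\phi(D/k_{n-2})$, so that $\sum_{n=1}^J\Pi_n\Theta=\Pi\Theta$. Let $m_*(D)$ have the symbol $m_*$ for positive frequencies and $\overline{m_*}$ for negative ones. We define
\[\mathcal R\Theta:=\sum_{n=1}^Jk_n^{-1}b_n\cos(k_nx),\qquad b_n:=\frac{k_n}\e\,m_*(D)^{-1}\Pi_n\Theta.\]
The spectrum of $b_n$ is as in Step~1, and $\|b_n\|_{\Ld^\infty}\le\Ls G^{-1}\delta^{-2}=\Ls\delta^3\e$. This gives the assertions on $\mathcal R\Theta$ and on the spectrum of $A$. By~\eqref{eq:m}, the beats in $2\mathcal Q(A_0,\mathcal R\Theta)$ add up to $\Pi\Theta$, with an error at most $\Ls\delta\e$ in $\|\cdot\|_*$.

\step3 The other interactions.

By~\eqref{eq:bilin}, \eqref{eq:wave}, and Lemma~\ref{lem:green}, we have $\|\mathcal Q(\mathcal R\Theta,\mathcal R\Theta)\|_*\le\Ls G\delta^6\e^2=\Ls\delta\e$. The beats of $A_0$ with itself have frequency zero and are discarded by $\mathcal M$.

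All remaining terms of $\mathcal Q(A_0,A_0+2\mathcal R\Theta)$ involve two different levels, or two frequencies of the same sign. Their contribution to the block $\Delta_j$ therefore comes only from input frequencies $|k|\le2^{j+3}$. Put $\xi:=2^{j-1}t$. These inputs produce waves with $|\tilde V|_t\le\Ls\delta^{-2}e^{-r\Gamma(64\xi)}\e$, while $Y^*$ acts on the block with norm at most $\Ls e^{r\Gamma(\xi)}$. Since $\Gamma$ is strictly decreasing on $[0,1]$,
\[\sup_{\xi>0}\big(\Gamma(\xi)-\Gamma(64\xi)\big)\le(1-c)\Gamma(0),\]
with $c$ independent of $\eta$. These terms thus have norm at most $\Ls\delta^{-4}G^{1-c}\e^2=\Ls\delta^{-9}G^{-c}\e\le\delta\e$.
\end{proof}

\subsection{Comparison with a wavy layer}

Let $\|A\|_*\lesssim\e$ and $\tilde V:=\tilde V[A]$. Let $\tilde\omega$ be the layer of density $1/t$ between the graphs $\tilde y_\pm:=\pm\frac t2+\tilde h_\pm$, with fields $\tilde u$ and $\tilde U$. For a compactly supported solution of mass $2\pi$ with $0\le\omega\le1/t$, we define
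\[M_{x_0}:=\frac1{r^2t^3}\int_{\R^2}Q\,(\omega-\tilde\omega),\qquad Q:=\rho\,\mathsf q,\qquad\rho:=\Big\langle\frac{x-x_0}{r^2t}\Big\rangle^{-3/2},\qquad\mathsf q:=(y-\tilde y_+)(y-\tilde y_-).\]
The integrand is nonnegative. We measure the distance between $\omega$ and $\tilde\omega$ by
\[\mathfrak d:=M^{1/2}+t^{-1}\|P_R(V-\tilde V)\|_{\Ld^\infty},\qquad M:=\sup_{x_0}M_{x_0}.\]

\begin{lem}[Accuracy of the quadratic model]\label{lem:model}
Assume that at some time $\omega$ is supported in $\{|y|\le t\}$ and $\mathfrak d\le2\delta^6\e$. Then at that time
\begin{gather}
[u-\tilde u]^2\le Cr^{-2}M+\Ls\big(t^{-2}\|P_R(V-\tilde V)\|_{\Ld^\infty}^2+\e^3\big),\label{eq:relfield}\\
\|u-u_0\|_{\Ld^\infty(\{|y|\le t\})}\le\Ls\e^{1/2},\qquad\|P_{2R}(N-N_2(\tilde V))\|_{\Ld^\infty}\le\Ls\delta^6\e^2.\label{eq:model}
\end{gather}
\end{lem}

\begin{proof}
We use scaled variables and apply Lemma~\ref{lem:field} to $\omega-\tilde\omega$. As $|\omega-\tilde\omega|\le1$ and $|\mathsf q|\gtrsim\min_\pm|y-\tilde y_\pm|$, we have pointwise
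\[n^2\lesssim\int\mathsf q\,(\omega-\tilde\omega)\,dy,\qquad\varrho\lesssim\int\mathsf q\,(\omega-\tilde\omega)\,dy+\Ls\e\,n.\]
Hence $\|n\|_{\Ld^2_\uloc}^2\lesssim r^2M$ and $\|\varrho\|_{\Ld^1_\uloc}\le\Ls\delta^6\e^2$. The moments of $\tilde\omega-\omega_0$ are $\tilde V+(\frac12(\tilde h_+^2-\tilde h_-^2),0)$. Since $R=r^4$, we obtain~\eqref{eq:relfield}.

Next we apply Lemma~\ref{lem:field}, with $\delta^{-12}$ in place of $R$, to $\tilde\omega-\omega_0$ minus the edge measure of $\tilde V$. Here $n\le\Ls\e$, while $\varrho$ and the moments are at most $\Ls\e^2$. This gives $[\tilde u-u_0-w_{\tilde V}]\le\Ls\delta^6\e$. Altogether,
\[[w-w_{\tilde V}]\le\Ls\delta^6\e,\qquad[w]\le\Ls\e.\]
As $|\partial w|\le1$, the Cauchy-Pompeiu formula gives $|w|\lesssim[w]^{1/2}$ for $|y|\le1$. Moreover, $J_j^q(w)-J^q_j(w_{\tilde V})$ contributes at most $\Ls\delta^6\e^2$ to $P_{2R}(N-N_2)$.

It remains to treat the terms in $\Upsilon^\sharp_j$. For $|y|\le1$, the kernels of $P_{2R}\Upsilon_j^\sharp(D,y)$ and of their $x$-derivatives vanish at $y=\pm\frac12$ and are bounded by $\Ls\langle x\rangle^{-2}$ in $C^{1,1}_y$. Replacing $\omega$ by $\tilde\omega$ therefore costs $\Ls\|\varrho\|_{\Ld^1_\uloc}\le\Ls\delta^6\e^2$. For $\tilde\omega$, Taylor expansion at $y=\pm\frac12$ gives the terms defining $N_2$, with an error $\Ls\e^3$.
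\end{proof}

\begin{lem}[Evolution of the second moment]\label{lem:second}
Assume that on some time interval $\omega$ is supported in $\{|y|\le t\}$, $M^{1/2}\le\delta^6\e$, and $\|P_R(V-\tilde V)\|_{\Ld^\infty}\le t\e^{3/2}$. Then on that interval, uniformly in $x_0$,
\[t\,\partial_tM_{x_0}\le-\tfrac13M_{x_0}+o(1)\,\delta^{12}\e^2.\]
\end{lem}

\begin{proof}
Set $g:=\omega-\tilde\omega$ and $\tilde w:=u-\tilde u$, and let $\tilde\Omega$ be the wavy layer. The distribution $\partial_t\tilde\omega+\Div(\tilde\omega\tilde U)$ is a measure carried by $\partial\tilde\Omega$, where $Q=0$. Therefore
\begin{align}\label{eq:Qg}
\partial_t\int Qg=\int g\,(\partial_t+\tilde U\cdot\nabla)Q+\int\tilde\omega\,\Lambda\tilde w\cdot\nabla Q+\int g\,\Lambda\tilde w\cdot\nabla Q.
\end{align}
Since $\Div(\Lambda\tilde w)=g$ and $Q$ vanishes on the edges, the second term equals $-t^{-1}\int_{\tilde\Omega}Qg$. In the third term we replace $Q$ by $\phi(y/t)Q$, use $g\tilde w=\partial(\tilde w^2)$, and integrate by parts. As $|\nabla^2(\phi(y/t)Q)|\lesssim\rho$, this term is at most $Cr^3t^2[\tilde w]^2$.

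For the first term, let $D_\pm:=(\partial_t+\tilde U\cdot\nabla)(y-\tilde y_\pm)$. Expanding the logarithms in~\eqref{eq:contour} and using~\eqref{eq:wave}, we find
\[|D_\pm|\le\Ls\delta^7\e+\delta^{-C}\e^2\le\Ls\delta^7\e\qquad\text{at }y=\tilde y_\pm.\]
In scaled variables, the field $W:=-\nabla^\bot\frac{y-\tilde y_-}{\tilde y_+-\tilde y_-}$ satisfies $\Div(\tilde\omega W)=0$ and $\|W-1\|_{W^{1,\infty}(\{|y|\le1\})}\le\delta^{-C}\e$. Formula~\eqref{eq:comm}, whose integral converges absolutely over the strip, gives $|(W\cdot\nabla)\tilde u|\le\delta^{-C}\e$ for $|y|\le1$. Since $\partial_y\tilde u=i\tilde\omega-i\partial_x\tilde u$, we deduce in the original variables that $\partial_yD_\pm=\tilde\omega+O(\delta^{-C}\e/t)$ for $|y|\le t$.

Now $(\partial_t+\tilde U\cdot\nabla)\mathsf q=D_+(y-\tilde y_-)+D_-(y-\tilde y_+)$. Up to an error $O(\delta^{-C}\e|\mathsf q|/t+\Ls\delta^7\e t)$, this equals $2\mathsf q/t$ in $\tilde\Omega$. Outside $\tilde\Omega$, up to the same error, it equals
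\[t^{-1}(\tilde y_+-\tilde y_-)\min_\pm|y-\tilde y_\pm|\le\mathsf q/t.\]
For the weight, we have $|\partial_t\rho|\le\frac3{2t}\rho$ and $|\tilde U\cdot\nabla\rho|\le\frac C{rt}\rho$. Also, $\int\rho|g|\lesssim r^2tM^{1/2}$.

We insert these bounds in~\eqref{eq:Qg} and take into account the factor $t^{-3}$ in $M_{x_0}$. This gives
\[t\,\partial_tM_{x_0}\le\big(-3+\tfrac32+1+o(1)\big)M_{x_0}+Cr[\tilde w]^2+\Ls\delta^7\e M^{1/2}.\]
By~\eqref{eq:relfield}, the last two terms are at most $(Cr^{-1}+\Ls\delta)\delta^{12}\e^2+\Ls\e^3$, which is $o(1)\delta^{12}\e^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:flat}(ii)}

We construct a cascade with $J$ levels on the time interval $[s,4]$, with bounds independent of $J$, and then let $J\uparrow\infty$.

\step1 A map on a finite-dimensional convex set.

Let $\mathcal B$ be the set of pairs $(\Theta,e)$ of real mean-zero trigonometric polynomials, $e$ being $\R^2$-valued, such that
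\[\deg\Theta\le2k_{J-1},\qquad\|\Theta\|_*\le C_*\e,\qquad\deg e\le4/s,\qquad\|e\|_{\Ld^\infty}\le s\e^{3/2}.\]
Given $(\Theta,e)\in\mathcal B$, set $A:=A_0+\mathcal R\Theta$ and $\tilde V:=\tilde V[A]$. There is a layer of density $1/s$ with moments $V^s=\tilde V^s+e$: its thickness is $s(1+2\partial_xV_2^s)$ and its midline is $V_1^s/(1+2\partial_xV_2^s)$. Let $\omega$ be the bounded solution of~\eqref{eq:om} that starts from this layer at time $s$. It satisfies $0\le\omega\le1/t$ and $\mathfrak d(s)\le\Ls\e^{3/2}$.

Let $\mathfrak d^*(t):=\max_{[s,t]}\mathfrak d$. As long as $\mathfrak d^*\le2\delta^6\e$, the support stays in $\{|y|\le\frac34t\}$. Indeed, while it lies in $\{|y|\le t\}$, estimate~\eqref{eq:model} bounds the vertical velocity there by $\frac34$. We define the modified source
\[N':=\varkappa N+(1-\varkappa)N_2(\tilde V),\qquad\varkappa(t):=\phi\big(\mathfrak d^*(t)/(\delta^6\e)\big).\]
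By Lemma~\ref{lem:model} and~\eqref{eq:bilin}, whatever the behavior of $\omega$,
\begin{align}\label{eq:Nprime}
\|N'-N_2(\tilde V)\|\le\Ls\delta^6\e^2,\qquad\|N'\|\le\Ls\e^2.
\end{align}
Finally, we set
\[\Theta':=\Pi\big(A-\mathcal MN'+\Pi\Theta\big),\qquad e':=(\mathcal GN')^s=-(\chi Y)(s|D|)\mathcal MN'.\]
The map $(\Theta,e)\mapsto(\Theta',e')$ is continuous, by the continuous dependence of bounded solutions on their data. Lemmas~\ref{lem:green} and~\ref{lem:control}, together with~\eqref{eq:Nprime}, give
\[\|\mathcal MN'-\Pi\Theta\|_*\le\Ls\delta\e+\Ls G\delta^6\e^2\le\Ls\delta\e,\qquad\|e'\|_{\Ld^\infty}\le s\delta^{-C}\e^2\le s\e^{3/2}.\]
In particular $\|\Theta'\|_*\le(C+\Ls\delta)\e$, with $C$ independent of $C_*$. For $C_*:=C+1$ the map sends $\mathcal B$ into itself, and Brouwer's theorem provides a fixed point.

\step2 At a fixed point the source is not modified.

The identity $\Theta'=\Theta$ shows that $A-\mathcal MN'$ has no frequency $|k|\le k_{J-1}$. By the choice of $s$, we thus have $\chi(t|k|)=1$ on its spectrum for all $t\ge s$. The identity $e'=e$ then reads $V^s=Y(s|D|)(A-\mathcal MN')$.

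Let $[s,t_*]$ be the largest subinterval of $[s,4]$ on which $\mathfrak d^*\le\delta^6\e$. There $N'=N$, and Duhamel's formula for~\eqref{eq:VN} gives
\[V^t=(\chi Y)(t|D|)(A-\mathcal MN')+\int_s^tS(t,t')(N')^{t'}dt'=(\chi Y)(t|D|)A+(\mathcal GN')^t.\]
By Lemma~\ref{lem:green} and~\eqref{eq:Nprime}, it follows that on $[s,t_*]$,
\begin{align}\label{eq:final}
\|P_R(V^t-\tilde V^t)\|_{\Ld^\infty}\le t\delta^{-C}\e^2\le t\e^{3/2}.
\end{align}
Lemma~\ref{lem:second} now applies and yields $M\le o(1)\delta^{12}\e^2$. Hence $\mathfrak d\le\frac12\delta^6\e$ on $[s,t_*]$, which forces $t_*=4$.

\step3 Infinitely many levels.

Let $J\uparrow\infty$, so that $s\downarrow0$. The solutions of Step~2 exist for all $t\ge s$ and are bounded by $1/t$. By compactness, a subsequence converges to a solution $\omega\le1/t$ on $(0,\infty)$, supported in $\{|y|\le t\}$ for $t\le4$.

By~\eqref{eq:wave} and~\eqref{eq:final}, its moments satisfy $\|P_RV^t\|_{\Ld^\infty}\le t$. Every Fourier coefficient of $\int\omega^t\,dy-1=2\partial_xV_2^t$ therefore tends to zero as $t\downarrow0$. So $\omega$ is an admissible solution with the flat sheet as initial datum.

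At time $t_1:=2/k_1$, estimate~\eqref{eq:final} gives
\[\Big|\hat V^{t_1}(k_1)-\frac\e{2k_1}Y(2)\Big|\le\frac{2\e^{3/2}}{k_1}.\]
Since $|Y(2)|\ge\Ls^{-1}$, this Fourier coefficient is not zero. The translates $\omega(\cdot+x_0)$, $0\le x_0<2\pi/k_1$, are therefore pairwise distinct admissible solutions with the same initial datum.\qed

\end{document}
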